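\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}
{\hfill $\blacksquare$ \vspace{12pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{{\sc Roberts' Theorem with Neutrality: \\
A Short Proof by Winning Margins}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents have private values and quasi-linear utilities over at least three
alternatives, and each agent's values range over an open interval. Mishra and
Sen proved that a neutral social choice function which is implementable in
dominant strategies must then maximize a weighted sum of values. We give a
short, self-contained proof. It studies a single set, the margins by which
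chosen alternatives win, and separates that set from the negative orthant. No
social welfare ordering is constructed. The theorem also holds with unanimity
in place of neutrality, and this leads quickly to Roberts' affine maximizer
theorem.
\end{abstract}

\section{Introduction}

Without money, dominant strategy implementation on an unrestricted domain with
three or more possible outcomes forces dictatorship \cite{Gibbard,Satt}. With
money and quasi-linear utilities, the Vickrey-Clarke-Groves payments implement
efficient decisions \cite{Vickrey,Clarke,Groves}. Roberts \cite{Roberts} showed
that little else becomes possible. If values are unrestricted, an implementable
social choice function with at least three outcomes is an {\em affine
maximizer}.

Lavi, Mu'alem and Nisan \cite{LMN} simplified Roberts' argument, and Dobzinski
and Nisan \cite{DN} gave a modular proof. Both papers work on the unrestricted
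domain. Carbajal, McLennan and Tourky \cite{CMT} extended the theorem to a class
of restricted domains which they call flexible. When values are bounded,
however, the theorem can fail; see \cite[Example 1]{MS}.\footnote{Numbered
statements of \cite{MS} refer to its arXiv version.}

Mishra and Sen \cite{MS} found that {\em neutrality} restores it. If the values
of each agent range over an open interval, bounded or not, then every neutral
and implementable social choice function is a {\em weighted welfare maximizer}.
Theirs is the only earlier proof of this result known to us. It establishes a
binary independence property and uses it to build an ordering of utility
vectors. It then verifies three axioms for the ordering, and proves a linear
representation theorem for such orderings on open convex sets.

\subsection{Our Contribution}

We prove the theorem of Mishra and Sen, under the same hypotheses, without the
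ordering. Call the vector of value differences between the chosen alternative
and any other alternative a {\em margin}. The theorem asserts that all margins
lie in one half-space. Our proof has three steps.

\begin{itemize}
\item[S1] No two margins add up to a strictly negative vector. Otherwise we can
write down a profile at which two different alternatives are chosen.

\item[S2] The midpoint of two margins is a limit of margins. This follows from
S1 by examining a profile made of three utility vectors, once for each of the
two margins.

\item[S3] The closure of the set of margins is therefore convex, and it misses
the open negative orthant. A separating hyperplane gives the weights.
\end{itemize}

Ties among alternatives need no separate treatment. There is no transitivity,
invariance or continuity to verify, and no family of hyperplanes to be shown
parallel. The only outside result used is the separation theorem for convex
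sets in $\R^n$.

Several ingredients come from earlier work. Lemma \ref{lem:pad} and the sets
$M(a,b)$ below are due to Roberts. The first proof in \cite{LMN} is the closest
to ours in outline: it has Proposition \ref{prop:pair} for the unrestricted
domain, and it ends with midpoint convexity and separation. It reaches
convexity by showing that margins can be added, and in a bounded domain a sum
of margins need not be feasible. Raising two alternatives together, as we do in
Proposition \ref{prop:pair}, is the ``elevation of pairs'' of \cite{CMT}.
Lowering the other alternatives to a coordinatewise minimum is taken from
\cite[Proposition 1]{MS}, and midpoints also appear in
\cite[Proposition 4]{MS}. Our contribution is to carry out S1 inside the given
intervals, and to show that S1 alone yields convexity.

The theorem in \cite{MS} is stated as an equivalence. Its easy direction, that
weighted welfare maximizers are implementable, needs a proviso on tie-breaking
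when some weight is zero. We prove that direction with the proviso, and show by
an example that it is false without one. Section \ref{sec:gen}, which is not
needed for the main theorem, treats unanimity and Roberts' general theorem.

\section{Implementation and Weighted Welfare Maximizers}

There is a set of agents $N=\{1,\ldots,n\}$ and a finite set of alternatives
$A$ with $|A|=m\ge 3$. Agent $i$ has a type $t_i=(t_i^a)_{a\in A}$ in
$T_i=(\alpha_i,\beta_i)^m$, where $-\infty\le\alpha_i<\beta_i\le\infty$. Such a
$T_i$ is called an {\bf $m$-dimensional open interval}. A type profile $t$
gives each alternative $a$ a {\em utility vector} $t^a=(t^a_i)_{i\in N}$ in the
box
\[
\D=(\alpha_1,\beta_1)\times\cdots\times(\alpha_n,\beta_n),
\]
so the set of profiles is $\D^m$. We write $x\gg y$ if $x_i>y_i$ for all $i$.
Maxima and minima of vectors are taken coordinatewise, and $\overline{X}$
denotes the closure of $X$ in $\R^n$. A social choice function is a map
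$f:\D^m\to A$.

\begin{defn}
The function $f$ is {\bf implementable} if there are payments $p_i:\D^m\to\R$
such that, for all $i$, all profiles $t$ and all $s_i\in T_i$,
\[
t_i^{f(t)}+p_i(t)\ \ge\ t_i^{f(s_i,t_{-i})}+p_i(s_i,t_{-i}).
\]
It is a {\bf weighted welfare maximizer} with weights
$\lambda\in\R^n_+\setminus\{0\}$ if
$f(t)\in\arg\max_{a\in A}\lambda\cdot t^a$ for all $t$.
\end{defn}

\begin{defn}
The function $f$ satisfies {\bf positive association of differences (PAD)} if
$f(s)=a$ whenever $f(t)=a$ and $s^a-t^a\gg s^b-t^b$ for all $b\ne a$.
\end{defn}

\begin{lemma}[Roberts \cite{Roberts}]\label{lem:pad}
If $f$ is implementable, then it satisfies PAD.
\end{lemma}
\begin{proof}
Let $t,s,a$ be as in the definition, and move from $t$ to $s$ one agent at a
time. Suppose the outcome changes from $a$ to $b\ne a$ when $t_i$ is replaced
by $s_i$. Adding the incentive constraints of these two types gives
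$s_i^b-t_i^b\ge s_i^a-t_i^a$, contrary to the hypothesis.
\end{proof}

\subsection{Neutrality}

We use the definition of \cite{MS}. The {\bf choice set} $C^f(t)$ consists of
the alternatives $a$ such that $f(t^a+\epsilon,t^{-a})=a$ for every
$\epsilon\gg0$ with $t^a+\epsilon\in\D$. Under PAD, $f(t)\in C^f(t)$. For a
permutation $\rho$ of $A$, let $\rho t$ be the profile with
$(\rho t)^{\rho(a)}=t^a$ for all $a$.

\begin{defn}
The function $f$ is {\bf neutral} if $C^f(\rho t)=\rho(C^f(t))$ for all $t$ and
all $\rho$.
\end{defn}

\section{An Induced Set of Margins}

For distinct $a,b\in A$, put
\[
M(a,b)=\{t^a-t^b:\ t\in\D^m,\ f(t)=a\}.
\]
Let $M$ be the union of these sets. It is non-empty, and we call its elements
{\bf margins}. By definition, $f$ is a weighted welfare maximizer with weights
$\lambda$ exactly when $\lambda\cdot x\ge0$ for all $x\in M$.

\begin{prop}[Opposite Margins]\label{prop:pair}
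Suppose $f$ satisfies PAD. There are no $x\in M(a,b)$ and $y\in M(b,a)$ with
$x+y\ll0$.
\end{prop}
\begin{proof}
Suppose there are. Write $x=t^a-t^b$ with $f(t)=a$, and $y=s^b-s^a$ with
$f(s)=b$. Choose $d$ with $t^a-t^b\ll d\ll s^a-s^b$. For $\epsilon\gg0$, define
\begin{align*}
u^a&=\max(t^a,\ s^b+d)+\epsilon,\\
u^b&=\max(t^a-d,\ s^b)+\epsilon\ =\ u^a-d,\\
u^c&=\min(t^c,\ s^c)\qquad\text{for all } c\notin\{a,b\}.
\end{align*}
The first maximum lies between $t^a$ and $\max(t^a,s^a)$, and the second lies
between $s^b$ and $\max(t^b,s^b)$. So both are in $\D$, and $u$ is a profile if
$\epsilon$ is small.

We have $u^a\gg t^a$, $u^a-u^b\gg t^a-t^b$, and $u^c\le t^c$ for
$c\notin\{a,b\}$. By PAD, $f(u)=a$. We also have $u^b\gg s^b$,
$u^b-u^a\gg s^b-s^a$, and $u^c\le s^c$ for $c\notin\{a,b\}$. By PAD, $f(u)=b$,
a contradiction.
\end{proof}

Neutrality is needed only to remove the labels $a$ and $b$ from this statement.

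\begin{defn}
The function $f$ is {\bf consistent} if there are no $x,y\in M$, distinct or
not, with $x+y\ll0$.
\end{defn}

\begin{lemma}\label{lem:cons}
If $f$ is neutral and satisfies PAD, then it is consistent.
\end{lemma}
\begin{proof}
Let $x\in M(a,b)$ and $y\in M$. Take a profile with margin $y$, and permute it
so that the two alternatives defining $y$ become $b$ and $a$. By neutrality,
the new profile $s$ has $b\in C^f(s)$ and $s^b-s^a=y$. Hence
$y+\epsilon\in M(b,a)$ for all small $\epsilon\gg0$. If $x+y\ll0$, this
contradicts Proposition \ref{prop:pair}.
\end{proof}

\section{Convexity of the Set of Margins}

\begin{prop}[Convexity]\label{prop:convex}
If $f$ is consistent, then $\overline{M}$ is convex.
\end{prop}
\begin{proof}
Let $x,y\in M$ and $z=(x+y)/2$. We claim that $z+2\epsilon\in M$ for all small
$\epsilon\gg0$.

Both $|x_i|$ and $|y_i|$ are less than $\beta_i-\alpha_i$. So are $|z_i|$ and
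$|x_i-z_i|=|x_i-y_i|/2$. The three numbers $0,x_i,z_i$ can therefore be
translated together into $(\alpha_i,\beta_i)$. That is, there is $w$ with
$w,\ w+x,\ w+z\in\D$. Fix distinct alternatives $a,b,c$, and for small
$\epsilon\gg0$ consider the profile
\[
t^a=w+x+\epsilon,\qquad t^b=w+z+2\epsilon,\qquad
t^e=w\quad\text{for all } e\notin\{a,b\}.
\]
Suppose $z+2\epsilon\notin M$. Then $b$ is not chosen, since
$t^b-t^c=z+2\epsilon$. No $e\notin\{a,b\}$ is chosen either, since the margin
$t^e-t^a=-x-\epsilon$ and the margin $x$ would violate consistency. So $a$ is
chosen, and
\[
t^a-t^b=x-z-\epsilon\in M.
\]
The same argument with $y$ in place of $x$ gives $y-z-\epsilon\in M$. These two
margins add up to $-2\epsilon$, which violates consistency. This proves the
claim.

Thus $z\in\overline{M}$. By taking limits, $\overline{M}$ contains the midpoint
of any two of its points. It then contains all their dyadic convex
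combinations and, being closed, the whole segment between them.
\end{proof}

\section{The Theorem on Open Interval Domains}

We use the separation theorem in the following form
\cite[Theorem 11.3]{Rock}. If $X,V\subseteq\R^n$ are non-empty, convex and
disjoint, then some $\lambda\ne0$ satisfies $\lambda\cdot x\ge\lambda\cdot v$
for all $x\in X$ and $v\in V$.

\begin{prop}[Separation]\label{prop:sep}
If $f$ is consistent, then it is a weighted welfare maximizer.
\end{prop}
\begin{proof}
Consistency with $x=y$ shows that $M$ misses the open set $V=\{v:v\ll0\}$.
Hence so does $\overline{M}$, which is convex by Proposition \ref{prop:convex}.
Choose $\lambda\ne0$ with $\lambda\cdot x\ge\lambda\cdot v$ for all
$x\in\overline{M}$ and $v\in V$. Letting $v_i\to-\infty$ shows that
$\lambda_i\ge0$. Letting $v\to0$ shows that $\lambda\cdot x\ge0$ for all
$x\in M$.
\end{proof}

The main result is now immediate.

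\begin{theorem}[Mishra and Sen {\cite[Theorem 3]{MS}}]\label{theo:main}
Let every $T_i$ be an $m$-dimensional open interval, with $m\ge3$, and let $f$
be neutral.
\begin{itemize}
\item[a)] If $f$ is implementable, then there is
$\lambda\in\R^n_+\setminus\{0\}$ such that
\[
f(t)\in\arg\max_{a\in A}\sum_{i\in N}\lambda_it_i^a
\qquad\text{for every profile } t.
\]
\item[b)] Conversely, such an $f$ is implementable, provided that it does not
depend on the types of agents with zero weight. The proviso holds if all
weights are positive, or if ties are broken by a fixed order on $A$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), $f$ satisfies PAD by Lemma \ref{lem:pad} and is consistent by Lemma
\ref{lem:cons}. Now apply Proposition \ref{prop:sep}.

For (b), use weighted Groves payments. If $\lambda_i>0$, let
$p_i(t)=\lambda_i^{-1}\sum_{j\ne i}\lambda_jt_j^{f(t)}$. Reporting $s_i$ at the
profile $t$ then gives agent $i$ the utility
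$\lambda_i^{-1}\,\lambda\cdot t^{f(s_i,t_{-i})}$, which is largest at
$s_i=t_i$. If $\lambda_i=0$, let $p_i=0$. The report of this agent affects
neither the outcome nor the agent's payment.
\end{proof}

\subsection{Discussion}

\noindent{\sc An exact equivalence.} {\em A social choice function is neutral
and satisfies PAD if and only if it is a weighted welfare maximizer.} The
``only if'' part is what we proved above. For the other part, note that
$\lambda\cdot\epsilon>0$ whenever $\epsilon\gg0$. So the change of profile in
PAD turns a maximizer into the unique maximizer, and PAD holds. For the same
reason $C^f(t)=\arg\max_a\lambda\cdot t^a$, and $f$ is neutral.

\medskip
\noindent{\sc The proviso on ties.} Theorem 3 of \cite{MS} states part (b)
without the proviso, and in that form it is false. Let $n=2$ and
$\lambda=(1,0)$. Among the maximizers of $t_1^a$, let $f$ choose one with the
smallest $t_2^a$. By the previous paragraph, $f$ is neutral. Let agent 1 be
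indifferent among all alternatives. Take types $t_2$ and $s_2$ whose unique
worst alternatives are $a$ and $b\ne a$, respectively. The outcomes are then
$a$ and $b$. Adding the two incentive constraints gives
$t_2^a-t_2^b\ge s_2^a-s_2^b$, but the left side is negative and the right side
is positive. So $f$ is not implementable. For a systematic treatment of ties,
see the lexicographic affine maximizers of \cite{CMT}.

\medskip
\noindent{\sc Half-open intervals and anonymity.} The proof of Theorem
\ref{theo:main} perturbs utility vectors only upwards, so it applies unchanged
to intervals $[\alpha_i,\beta_i)$. Suppose also that all agents have the same
interval and that $f$ is invariant under permutations of the agents. Then $M$
is invariant under permutations of the coordinates. Every permutation of
$\lambda$ is thus a valid vector of weights, and so is their average. Hence $f$
is efficient. This recovers \cite[Theorem 4]{MS}.

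\section{Unanimity and Roberts' Theorem}\label{sec:gen}

There is a second way to remove the labels from Proposition \ref{prop:pair}.
It adapts the familiar step in proofs of Arrow's theorem \cite{Arrow} in which
decisiveness spreads from one pair of alternatives to all pairs.

\begin{defn}
The function $f$ is {\bf unanimous} if $f(t)=a$ whenever $t^a\gg t^b$ for all
$b\ne a$.
\end{defn}

\begin{prop}[Unanimity]\label{prop:unan}
Let every $T_i$ be an $m$-dimensional open interval. If $f$ is unanimous and
satisfies PAD, then it is a weighted welfare maximizer.
\end{prop}
\begin{proof}
By unanimity, each $M(a,b)$ contains all small $\epsilon\gg0$. Proposition
\ref{prop:pair} then shows that $b$ is never chosen when it is {\em dominated},
that is, when $t^a\gg t^b$ for some $a$.

Let $a,b,c$ be distinct and let $x\in M(a,b)$. Choose $w$ with $w,\ w+x\in\D$.
For small $\epsilon\gg0$, consider the profile
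\[
t^a=w+x+\epsilon,\qquad t^b=w,\qquad
t^e=w-\epsilon\quad\text{for all } e\notin\{a,b\}.
\]
Proposition \ref{prop:pair} rules out $b$, and each $e\notin\{a,b\}$ is
dominated. So $a$ is chosen, and $x+2\epsilon\in M(a,c)$. Now change $t^c$ to
$w+x+2\epsilon$. Again $b$ is ruled out, and every alternative outside
$\{b,c\}$ is dominated. So $c$ is chosen, and $x+2\epsilon\in M(c,b)$. Hence
\[
\overline{M(a,b)}\ \subseteq\ \overline{M(a,c)}\cap\overline{M(c,b)}.
\]
Replacing one entry at a time leads from any ordered pair of distinct
alternatives to any other. For example, $(a,b)\to(a,c)\to(b,c)\to(b,a)$. So all
the sets $\overline{M(a,b)}$ coincide.

Finally, let $x\in M(a,b)$ and $y\in M$. Then $y$ is a limit of points of
$M(b,a)$, so $x+y\ll0$ would contradict Proposition \ref{prop:pair}. Thus $f$
is consistent, and Proposition \ref{prop:sep} applies.
\end{proof}

As in \cite{LMN} and \cite{MS}, the general theorem is obtained by shifting
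each alternative by a constant. Here the shifted function only has to be
unanimous. Write $\one=(1,\ldots,1)\in\R^n$.

\begin{theorem}[Roberts \cite{Roberts}]\label{theo:roberts}
Let $\D=\R^n$ and $m\ge3$. If $f$ is implementable and onto $A$, then there are
$\lambda\in\R^n_+\setminus\{0\}$ and $\kappa:A\to\R$ such that
\[
f(t)\in\arg\max_{a\in A}\big[\lambda\cdot t^a-\kappa(a)\big]
\qquad\text{for every profile } t.
\]
\end{theorem}
\begin{proof}
Fix $o\in A$. Put $\kappa(o)=0$, and for $a\ne o$ put
\[
\kappa(a)=\sup\{r\in\R:\ -r\one\in M(o,a)\}.
\]
This set is non-empty: $o$ is chosen at some profile, and by PAD it stays chosen
when its utility vector is raised by any $\epsilon\gg0$. The set is bounded
above: some $y\in M(a,o)$ exists, and Proposition \ref{prop:pair} gives
$r\le\max_iy_i$. So $\kappa(a)$ is finite. Define
\[
g(t)=f\big((t^a+\kappa(a)\one)_{a\in A}\big).
\]
Like $f$, the function $g$ satisfies PAD. We show that it is unanimous.

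Let $t^a\gg t^b$ for all $b\ne a$, and choose $\delta>0$ with
$t^a-t^b\gg2\delta\one$ for all $b\ne a$. Define a profile $s$ by $s^o=0$, by
$s^a=\delta\one$ if $a\ne o$, and by $s^c=-\delta\one$ for $c\notin\{a,o\}$.

If $g(s)=c\notin\{a,o\}$, then $(\kappa(c)-\delta)\one\in M(c,o)$. But
$-r\one\in M(o,c)$ for some $r>\kappa(c)-\delta$, which contradicts Proposition
\ref{prop:pair}. If $g(s)=o\ne a$, then $-(\kappa(a)+\delta)\one\in M(o,a)$,
which contradicts the definition of $\kappa(a)$. Hence $g(s)=a$. Since
$t^a-t^b\gg2\delta\one\ge s^a-s^b$ for all $b\ne a$, PAD gives $g(t)=a$.

By Proposition \ref{prop:unan}, $g$ is a weighted welfare maximizer. Scale its
weights so that $\lambda\cdot\one=1$. Then
$f(t)=g\big((t^a-\kappa(a)\one)_{a\in A}\big)$ maximizes
$\lambda\cdot t^a-\kappa(a)$.
\end{proof}

\section{Conclusion}

On open interval domains with at least three alternatives, a social choice
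function is a weighted welfare maximizer as soon as no two of its margins add
up to a strictly negative vector. Incentive compatibility gives this condition
for the two opposite margins of each pair of alternatives. Either neutrality or
unanimity extends it to all margins. The unrestricted domain is needed only in
Theorem \ref{theo:roberts}, to shift a general social choice function to a
unanimous one.

\end{document}
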